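\documentclass{amsart}
\usepackage{amssymb,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\e}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cB}{\mathcal B}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\begin{document}

\title[Sharp analyticity of parabolic evolutions]{Sharp analyticity of parabolic evolutions and null-controllability without time regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove optimal bounds, up to the boundary and near the initial time, for the derivatives of solutions to linear parabolic systems of order $2m$ whose coefficients are analytic in space. The radius of spatial analyticity has a lower bound independent of time when the coefficients are of Gevrey class $2m$ in time, and this fails in every larger Gevrey class. Nevertheless, null-controllability from measurable sets holds on $C^{1,1}$ domains when the coefficients are only measurable in time.
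\end{abstract}
\maketitle

\section{Introduction}

We study the growth of the derivatives, up to the boundary and for small times, of the solutions to
\begin{equation}\label{problem}
\begin{cases}
\p_tu+\cL u=0,&\text{in }\Omega\times(0,1],\\
u=Du=\dots=D^{m-1}u=0,&\text{on }\p\Omega\times(0,1],
\end{cases}
\end{equation}
and we determine how regular in time the coefficients must be for the solutions to be analytic in space. Here $\Omega\subset\R^n$ is a bounded connected open set, $u$ takes values in $\C^d$, and
\[
\cL=(-1)^m\sum_{|\alpha|\le2m}a_\alpha(x,t)\p_x^\alpha .
\]
The $a_\alpha$ are measurable complex $d\times d$ matrices such that, for some $0<\varrho\le1$ and all $\xi\in\R^n$, $\mathbf e\in\C^d$,
\begin{equation}\label{parabolic}
\re\sum_{|\alpha|=2m}\xi^\alpha\langle a_\alpha\mathbf e,\mathbf e\rangle\ge\varrho|\xi|^{2m}|\mathbf e|^2,\qquad
\sum_{|\alpha|\le2m}\|a_\alpha\|_{L^\infty}\le\varrho^{-1}.
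\end{equation}
Unless we say otherwise, solutions lie in $W^{2m,1}_2(\Omega\times(\e,1))$ for every $\e>0$.

One of our statements uses the global Schauder estimate
\begin{equation}\label{schauder}
\|\p_tv\|+\sum_{|\alpha|\le2m}\|\p_x^\alpha v\|\le\varrho^{-1}\big(\|\p_tv+\cL v\|+\|v\|\big),
\end{equation}
with norms in $L^2(\Omega\times(0,T))$, for all $0<T\le1$ and all $v$ with zero initial and Dirichlet data. After decreasing $\varrho$, it holds when $\p\Omega$ is $C^{2m-1,1}$ and the leading coefficients are continuous in $x$, uniformly in $(x,t)$ \cite[Theorem 6]{DK}.

We write $\sigma=1/(2m-1)$ and $B_R^+=B_R\cap\{x_n>0\}$. A portion of $\p\Omega$ is called \emph{analytic} if each of its points can be moved to the origin by a rigid motion after which $\Omega\cap B_\varrho=\{x_n>\varphi(x')\}\cap B_\varrho$, with $|\p^\gamma\varphi|\le\varrho^{-1-|\gamma|}|\gamma|!$ for $|x'|<\varrho$. Given $x_0\in\overline\Omega$, $0<R\le1$ and $s\ge1$, we consider the conditions
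\begin{align}
|\p_x^\gamma\p_t^qa_\alpha|&\le\varrho^{-1-|\gamma|-q}\,|\gamma|!\,q!^s&&\text{in }(B_R(x_0)\cap\overline\Omega)\times[0,1],\label{local}\\
|\p_t^qa_\alpha|&\le\varrho^{-1-q}\,q!^s&&\text{in }\Omega\times[0,1],\label{global}
\end{align}
for $\gamma\in\N^n$ and $q\in\N$.

Escauriaza, Montaner and Zhang \cite[Theorem 1]{EMZ2} treated real scalar equations with $B_R(x_0)\cap\p\Omega$ analytic. Using \eqref{schauder} and assuming \eqref{local}, \eqref{global} with $s=1$, they proved that
\begin{equation}\label{EMZ}
|\p_x^\alpha\p_t^pu(x,t)|\le e^{1/\rho t^\sigma}\rho^{-1-|\alpha|-p}R^{-|\alpha|}t^{-p}(|\alpha|+p)!\,\|u\|_{L^2(\Omega\times(0,1))}
\end{equation}
in $(B_{R/2}(x_0)\cap\overline\Omega)\times(0,1]$, for some $\rho>0$. This gives a radius of spatial analyticity which does not shrink as $t\to0$, at the price of an exponentially large factor. For $\p_t+(-\Delta)^m$ in $\R^n$ there is no such factor:
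\begin{equation}\label{whole}
|\p_x^\alpha\p_t^pu(x,t)|\le N^{1+|\alpha|+p}\,|\alpha|!^{\frac1{2m}}\,p!\,t^{-\frac{|\alpha|}{2m}-p-\frac n{4m}}\|u(0)\|_{L^2(\R^n)}.
\end{equation}
Our main result is the optimal form of \eqref{EMZ}, for the whole range of Gevrey indices in which spatial analyticity holds. Set
\[
\cH_j=\Big(\frac jR+\Big(\frac jt\Big)^{\frac1{2m}}\Big)^j,\qquad\cH_0=1,\qquad\cR=\min\{R,t^{\frac1{2m}}\}.
\]

\begin{theorem}\label{T1}
Let $\cL$ satisfy \eqref{parabolic}, let $B_R(x_0)\cap\p\Omega$ be analytic or empty, and let $u$ solve \eqref{problem}. There is $N=N(\varrho,m,n,d)$ such that the following hold for $x\in B_{R/2}(x_0)\cap\overline\Omega$, $0<t\le1$, $\alpha\in\N^n$ and $p\in\N$.

\textup{(a)} If $B_R(x_0)\subset\Omega$ and \eqref{local} holds for $q=0$, then
\[
|\p_x^\alpha u(x,t)|\le N^{1+|\alpha|}\,\cH_{|\alpha|}\,\cR^{-m-\frac n2}\|u\|_{L^2(B_R(x_0)\times(t/2,t))}.
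\]

\textup{(b)} If \eqref{local} holds with $s=2m$, then
\[
|\p_x^\alpha\p_t^pu(x,t)|\le N^{1+|\alpha|+p}\,\cH_{|\alpha|+2mp}\,\cR^{-m-\frac n2}\|u\|_{L^2((B_R(x_0)\cap\Omega)\times(t/2,t))}.
\]

\textup{(c)} If $1\le s\le2m$ and \eqref{schauder}, \eqref{local}, \eqref{global} hold, then
\[
|\p_x^\alpha\p_t^pu(x,t)|\le N^{1+|\alpha|+p}\,\cH_{|\alpha|}\Big(p^s+\frac pt\Big)^p\cR^{-m-\frac n2}\|u\|_{L^2(\Omega\times(t/2,t))}.
\]
\end{theorem}

Parts (a) and (b) use the equation only in $B_R(x_0)$ and at times in $(t/2,t)$. They also apply to energy solutions, which are regular there.

\begin{remark}\label{R1}
The inequality $(X/j)^j\le e^X$, with $X=(R^{2m}/t)^\sigma$, gives
\begin{equation}\label{compare}
\cH_j\le(2e)^jR^{-j}j!\,e^{(R^{2m}/t)^\sigma}.
\end{equation}
Hence, for fixed $R$, part (c) with $s=1$ implies \eqref{EMZ}. The new bound grows only like a power of $1/t$ for each fixed derivative. For $|\alpha|\le(R^{2m}/t)^\sigma$ it has the same growth as \eqref{whole}, even at the boundary.
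\end{remark}

\begin{remark}\label{R2}
Up to $N^{|\alpha|+p}$, the growth in (c) cannot be lowered. Let $\cL=(-1)^m\p_x^{2m}$ on $(0,1)$ and $u=e^{-\lambda t}\phi$, where $\phi$ is a normalized eigenfunction whose eigenvalue $\lambda$ is comparable to $(j+p)/t$. Then
\[
\|\p_x^{2mj}\p_t^pu(t)\|_{L^\infty}\ge\lambda^{j+p}e^{-\lambda t}\ge N^{-j-p}\big((j+p)/t\big)^{j+p}.
\]
This accounts for the terms that involve $t$. For the others, multiply such a solution by a nonvanishing function $g_1(x)g_2(t)$, where $g_1$ is analytic with a complex pole and $g_2$ is of Gevrey order exactly $s$. The conjugated operator satisfies the hypotheses, and the product shows that $|\alpha|!$ and $p!^s$ are needed.
\end{remark}

It is natural to ask whether (a) extends to the boundary, with no regularity in time. It does not, and the index $2m$ is the exact threshold.

\begin{theorem}\label{T2}
Let $\Omega=(0,1)$ and $\cL=(-1)^m\p_x^{2m}+b(t)\p_x^m$, where $b$ is smooth and is not of Gevrey class $2m$ on any interval. For every solution $u\not\equiv0$ of \eqref{problem}, the times at which $u(\cdot,t)$ is analytic at $x=0$ form a set of first category. One can choose $b$ in all the Gevrey classes of order $s>2m$.
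\end{theorem}

The estimate \eqref{EMZ} was devised to control parabolic evolutions from measurable sets. This is done in \cite[Theorem 2]{EMZ2} when $\p\Omega$ is analytic and the coefficients are analytic in $(x,t)$. Theorem \ref{T2} shows that the method, which rests on analyticity up to the boundary, cannot reach rough time dependence. The conclusion survives all the same, and the analyticity of $\p\Omega$ can be dropped too.

\begin{theorem}\label{T3}
Let $\Omega$ be a bounded $C^{1,1}$ domain, $0<T\le1$, and let $\cD\subset\Omega\times(0,T)$ be measurable with $|\cD|>0$. Assume that $\cL$ satisfies \eqref{parabolic} and
\begin{equation}\label{space}
|\p_x^\gamma a_\alpha|\le\varrho^{-1-|\gamma|}|\gamma|!\quad\text{in }\overline\Omega\times[0,1],\ \text{for all }\gamma\in\N^n.
\end{equation}
Then there is $N=N(\Omega,T,\cD,\varrho,m,d)$ such that
\begin{equation}\label{obs}
\|u(T)\|_{L^2(\Omega)}\le N\|u\|_{L^1(\cD)}
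\end{equation}
for all solutions of \eqref{problem} in $C([0,T];L^2(\Omega))\cap L^2(0,T;H_0^m(\Omega))$.

Moreover, for each $u_0\in L^2(\Omega)$ there is $f$ with $\|f\|_{L^\infty(\cD)}\le N\|u_0\|_{L^2(\Omega)}$ such that the solution of $\p_tu+\cL u=f\chi_\cD$, with zero Dirichlet data and $u(0)=u_0$, vanishes at time $T$. The control of least $L^\infty(\cD)$ norm is unique, and its modulus is constant a.e.\ in $\cD$.
\end{theorem}

The main step towards Theorem \ref{T3} carries smallness from the interior up to distance $\delta$ from $\p\Omega$ at a cost $e^{\delta^{-\kappa'}}$, with $\kappa'<2$. The remaining boundary layer dissipates at the larger rate $\delta^{-2m}$. That step is a maximum principle for the Fourier--Laplace transform of a truncated solution. It uses only the sign of the symbol near the imaginary normal direction, which is why the time dependence plays no role. We also need the following result of Vessella \cite{V}, in the form of \cite[Theorem 4]{AEWZ}.

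\begin{lemma}\label{Lprop}
Let $f$ be analytic in $B_{2R}$, with $|\p^\gamma f|\le M(\varrho R)^{-|\gamma|}|\gamma|!$ there for all $\gamma$. Let $\omega\subset B_R$ be measurable, with $|\omega|\ge\varrho|B_R|$. There are $N$ and $\vartheta\in(0,1)$, depending on $\varrho$ and $n$, such that
\[
\|f\|_{L^\infty(B_R)}\le NM^{1-\vartheta}\Big(\frac1{|\omega|}\int_\omega|f|\,dx\Big)^\vartheta.
\]
\end{lemma}

Section \ref{S2} proves Theorem \ref{T1} and ends with the counterexample of Theorem \ref{T2}. Theorem \ref{T3} is proved in Section \ref{S3}. Section \ref{S4} discusses earlier work, and three auxiliary lemmas are left to Section \ref{S5}.

\section{Proof of Theorem \ref{T1}}\label{S2}

In this section $N$ depends only on $\varrho,m,n,d$ and may change from line to line. Fix $x,t,\alpha,p$, with $p=0$ in case (a). Let $\cB$ be the $L^2$ norm on the right-hand side of the inequality to be proved. In cases (a) and (b) put $s=2m$.

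If $\dist(x,\p\Omega)$ is at least a small fixed multiple of $R$, we work in a ball centered at $x$. Otherwise we flatten $\p\Omega$ around a nearest boundary point by $y=(x',x_n-\varphi(x'))$. This preserves \eqref{parabolic} and \eqref{local}, with a smaller $\varrho$. Thus we may assume that the equation holds in $G_{3r}$ and that the point lies in $\overline{G_r}$. Here $r=R/N$, and either $G_\rho=B_\rho$, or $G_\rho=B_\rho^+$ with zero Dirichlet data on $\{x_n=0\}$. By the standard regularity theory $u$ is smooth there, except that in case (a) it is smooth in $x$ and has only one time derivative.

The proof is an induction over $k$ nested cylinders. Each step uses a length $h$ in space but only $h^{2m}$ in time, and $h$ is taken as large as this allows. Set
\[
k=|\alpha|+2mp+n+2m,\qquad \frac1h=N_0\Big(\frac kR+\Big(\frac kt\Big)^{\frac1{2m}}\Big).
\]
Let $\ell=h^{2m}$ in cases (a) and (b), and $1/\ell=N_0(k^s+k/t)$ in case (c). If $N_0=N_0(\varrho,m,n)$ is large, then
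\begin{equation}\label{param}
(k+1)h\le r,\quad(k+2)h^{2m}\le\tfrac t4,\quad kh\le\tfrac\varrho2,\quad k^s\ell\le\tfrac\varrho2,\quad h^{2m}\le\ell.
\end{equation}
The last inequality uses $s\le2m$. For $0\le j\le k+1$ let
\[
Q_j=G_{3r-jh}\times\big(\tfrac{3t}4+jh^{2m},t\big),\qquad\|\cdot\|_j=\|\cdot\|_{L^2(Q_j)},
\]
\[
[w]_j=h^{2m}\|\p_tw\|_j+\sum_{|\gamma|\le2m}h^{|\gamma|}\|\p_x^\gamma w\|_j.
\]
Time derivatives will carry the weights $\omega_P=\ell^{\min\{P,p\}}h^{2m(P-p)^+}$, which satisfy
\begin{equation}\label{omega}
h^{2m}\omega_P\le\omega_{P+1}\le\ell\,\omega_P.
\end{equation}

\begin{lemma}\label{Ltime}
In case \textup{(c)}, $\ell^P\|\p_t^Pu\|_{L^2(\Omega\times(3t/4,t))}\le N^P\cB$ for $P\le p$.
\end{lemma}

\begin{proof}
Let $I_j=(\frac t2+\frac{jt}{4k},t)$, $Z_0=\cB$ and, for $1\le j\le p$,
\[
Z_j=\max_{i<j}\ \ell^{i+1}\Big(\|\p_t^{i+1}u\|_{L^2(\Omega\times I_j)}+\sum_{|\gamma|\le2m}\|\p_x^\gamma\p_t^iu\|_{L^2(\Omega\times I_j)}\Big).
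\]
The function $w=\p_t^ju$ has zero Dirichlet data and solves
\[
\p_tw+\cL w=F=(-1)^{m+1}\sum_{|\iota|\le2m}\sum_{q=1}^j\binom jq\,\p_t^qa_\iota\,\p_t^{j-q}\p_x^\iota u .
\]
In $L^2(\Omega\times I_j)$ we have $\ell^j\|w\|\le Z_j$. Also $\ell^{j+1}\|F\|\le NZ_j$, by \eqref{global} and Lemma \ref{Lleib} with $\beta=0$.

Take $\chi(\cdot)$ vanishing to the left of $I_j$, equal to $1$ on $I_{j+1}$, and with $|\chi'|\le Nk/t\le N/\ell$. Applying \eqref{schauder} to $\chi w$ gives $Z_{j+1}\le NZ_j$, and the lemma follows. The same estimate for backward difference quotients shows inductively that these derivatives exist.
\end{proof}

Call $(P,\beta)$ \emph{admissible} if $\beta_n=0$ when $G_\rho=B_\rho^+$, and $P=0$ in case (a).

\begin{lemma}\label{Ltan}
If $(P,\beta)$ is admissible and $P+|\beta|\le k$, then
\[
\omega_Ph^{|\beta|}\,[\p_t^P\p_x^\beta u]_{k+1}\le N^k\cB.
\]
\end{lemma}

\begin{proof}
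Let $X_j$ be the maximum of $\omega_Ph^{|\beta|}[\p_t^P\p_x^\beta u]_{j+1}$ over admissible pairs with $P+|\beta|\le j$. Lemma \ref{Llocal} gives $X_0\le N\cB$.

Let $P+|\beta|=j\ge1$ and $w=\p_t^P\p_x^\beta u$. Then $w$ satisfies the boundary conditions, if there are any, and
\[
\p_tw+\cL w=F=(-1)^{m+1}\sum_{|\iota|\le2m}\ \sum_{(q,\gamma)\ne0}\binom Pq\binom\beta\gamma\,\p_t^q\p_x^\gamma a_\iota\ \p_t^{P-q}\p_x^{\beta-\gamma+\iota}u .
\]
By \eqref{omega}, $\omega_Ph^{|\beta|+2m}\le\ell^qh^{|\gamma|}\cdot\omega_{P-q}h^{|\beta-\gamma|+|\iota|}$. So Lemma \ref{Lleib} yields
\[
\omega_Ph^{|\beta|+2m}\|F\|_j\le NX_{j-1}.
\]
If $\beta\ne0$ or $\omega_P=h^{2m}\omega_{P-1}$, then $\omega_Ph^{|\beta|}\|w\|_j\le X_{j-1}$ by the definition of $[\,\cdot\,]_j$. Otherwise we are in case (c) with $\beta=0$ and $P\le p$, and Lemma \ref{Ltime} bounds this quantity by $N^k\cB$. Now Lemma \ref{Llocal} gives $X_j\le N(X_{j-1}+N^k\cB)$, which we iterate $k$ times.
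\end{proof}

\begin{lemma}\label{Lnormal}
If $2mP+|\beta|\le k$, and $P\le1$ in case \textup{(a)}, then
\[
\omega_Ph^{|\beta|}\|\p_t^P\p_x^\beta u\|_{k+1}\le N^k\cB.
\]
\end{lemma}

\begin{proof}
In a ball, or when $\beta_n<2m$, this is contained in Lemma \ref{Ltan}. In a half-ball, let $Y_j$ be the maximum of the left-hand side over the pairs with $2mP+|\beta|\le k$ and $2mP+|\beta|+\beta_n\le j$.

Let $\beta=\beta^*+2me_n$ with $\beta^*\in\N^n$, and apply $\p_t^P\p_x^{\beta^*}$ to the equation. By \eqref{parabolic}, $|a_{2me_n}^{-1}|\le\varrho^{-1}$, so we can solve for $\p_t^P\p_x^\beta u$. The other terms are $\p_t^{P+1}\p_x^{\beta^*}u$ and, up to sign,
\[
\binom Pq\binom{\beta^*}\gamma\,\p_t^q\p_x^\gamma a_\iota\ \p_t^{P-q}\p_x^{\beta^*-\gamma+\iota}u,\qquad(q,\gamma,\iota)\ne(0,0,2me_n).
\]
In passing to any of these derivatives of $u$, the number $2mP+|\beta|$ does not increase and $2mP+|\beta|+\beta_n$ decreases. Hence \eqref{omega} and Lemmas \ref{Lleib} and \ref{Ltan} give $Y_j\le N(Y_{j-1}+N^k\cB)$. At most $2k$ iterations are needed.
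\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Sobolev's inequality at scale $h$ in space and $h^{2m}$ in time gives, at the point under consideration,
\[
|f|\le Nh^{-m-\frac n2}\sum_{q\le1,\ |\gamma|\le n}h^{2mq+|\gamma|}\|\p_t^q\p_x^\gamma f\|_{k+1}.
\]
Since $\omega_{p+q}=\ell^ph^{2mq}$, Lemma \ref{Lnormal} shows that
\begin{equation}\label{point}
\ell^ph^{|\beta|}|\p_t^p\p_x^\beta u(x,t)|\le N^kh^{-m-\frac n2}\cB,\qquad|\beta|\le|\alpha|.
\end{equation}

This bound survives the return to the original coordinates. Indeed, an original first derivative is a vector field $V$ with analytic coefficients in the flattened variables. If $|f|_j$ is the maximum of $h^{|\beta|}|\p^\beta f|$ at the point over $|\beta|\le j$, Lemma \ref{Lleib} gives $|hVf|_{j-1}\le N|f|_j$. We use this $|\alpha|$ times.

Finally, $(k/j)^j\le e^k$ gives $h^{-j}\le N^k\cH_j$ for $j\le k$, and $\ell^{-p}\le N^k(p^s+p/t)^p$ in case (c). Also $h^{-1}\le Nk/\cR$. Inserting these bounds in \eqref{point} proves (a), (b) and (c).
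\end{proof}

We turn to the counterexample.

\begin{proof}[Proof of Theorem \ref{T2}]
The solution is smooth in $[0,1]\times(0,1]$. For integers $A\ge1$, let $S_A$ be the set of times at which $|\p_x^lu(x,t)|\le A^{l+1}l!$ for all $l$ and all $0\le x\le1/A$. These sets are closed in $(0,1]$, and their union is the set in the statement. So it suffices to show that no $S_A$ contains an open interval $J$.

Suppose that one does. The functions $c_l(t)=\p_x^lu(0,t)$ satisfy
\begin{equation}\label{rec}
c_l'=(-1)^{m+1}c_{l+2m}-b\,c_{l+m},\qquad c_0=\dots=c_{m-1}=0.
\end{equation}
Assume first that $c_{m+j}\not\equiv0$ on $J$ for some $0\le j<m$. After shrinking $J$ and increasing $A$, the function $g=1/c_{m+j}$ is bounded by $A$. Equation \eqref{rec} with $l=j$ gives $b=(-1)^{m+1}g\,c_{2m+j}$. Therefore
\[
c_l'=\pm c_{l+2m}\pm g\,c_{2m+j}\,c_{l+m},\qquad g'=-g^2c_{m+j}'.
\]
To a monomial $g^\mu\prod_ic_{l_i}$ assign the \emph{degree} $\mu+\sum_i(l_i+1)$ and the \emph{size} $A^\mu\prod_iA^{l_i+1}l_i!$. The size bounds its modulus on $J$.

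Let $C$ denote constants depending on $A$ and $m$. Differentiating a factor $c_l$ produces two monomials and multiplies the size by at most $C(l+1)^{2m}$. Differentiating a factor $g$ produces two monomials and multiplies the size by at most $C$. Hence the derivative of a monomial of degree $D$ is a signed sum of monomials of degree at most $D+C$, whose sizes add up to at most $CD^{2m}$ times the original size. Iteration gives $|b^{(p)}|\le C^{p+1}p!^{2m}$ on $J$, contrary to the hypothesis.

Thus $c_0,\dots,c_{2m-1}$ vanish on $J$, and by \eqref{rec} so does every $c_l$. For $t\in J$, the definition of $S_A$ and Theorem \ref{T1}(a) then give $u(\cdot,t)\equiv0$. Let $\mathcal A$ be the positive self-adjoint Dirichlet realization of $(-1)^m\p_x^{2m}$. We have $\|\p_tu+\mathcal Au\|_{L^2}\le C\|\mathcal A^{1/2}u\|_{L^2}$, an inequality for which both forward and backward uniqueness hold \cite{BT}. So $u\equiv0$, a contradiction.

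For the last assertion take
\[
b(t)=\sum_{j\ge1}\exp\big(-2^{j/2m}/j\big)\cos(2^jt).
\]
The decay of the coefficients puts $b$ in every Gevrey class of order $s>2m$. For each $i$, $b(t+2\pi2^{-i})-b(t)$ is a trigonometric polynomial. So if $b$ were of class $2m$ on one interval, it would be so on the whole circle. Its coefficients would then be $O(\exp(-c\,2^{j/2m}))$ for some $c>0$, which is false.
\end{proof}

\section{Observability inequalities}\label{S3}

We begin with a local estimate which involves no boundary condition. We write $\zeta=\xi+i\eta=(\zeta',\zeta_n)\in\C^n$ and $\hat v(\zeta,t)=\int e^{-ix\cdot\zeta}v(x,t)\,dx$.

\begin{lemma}\label{Lkey}
There are $\kappa\in(1,2)$, $\e_0\in(0,1)$ and $\tau_0\ge1$, depending only on $\varrho,m,n,d$, with the following property. Let $\tau\ge\tau_0$, $0\le\mu\le\tau^{2m}$, and let $J$ be a compact interval containing $0$. Assume that:
\begin{enumerate}
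\item $\Lambda$ is positive and Lipschitz on $J$, $|\Lambda'|\le\e_0\Lambda^{2m}$, $\Lambda(0)=\tau^\kappa$, and $\Lambda\le\tau$ at both endpoints of $J$;
\item $a_\alpha(x,t)=\sum_\gamma a_{\alpha\gamma}(t)x^\gamma$ in $B_1$, where the $a_{\alpha0}$ satisfy \eqref{parabolic} and $\sum_{|\gamma|=j}|a_{\alpha\gamma}|\le\e_0^j$ for $j\ge1$;
\item $v$ is supported in $B_1\times J$, smooth in $x$ and Lipschitz in $t$, and $g=\p_tv+\cL v$ satisfies, for a.e.\ $t\in J$,
\[
\|v(t)\|_{L^1}+\|g(t)\|_{L^1(x_n\le0)}+e^{\Lambda(t)}\|g(t)\|_{L^1(x_n>0)}\le e^{\mu|t|}.
\]
\end{enumerate}
Then for each $j\ge1$ there is $N_j=N(j,n)$ such that
\begin{equation}\label{key}
|v(x,0)|\le N_j\tau^ne^{-\tau x_n}+\tau^{-2j}\|\Delta^jv(0)\|_{L^\infty}.
\end{equation}
\end{lemma}

\begin{proof}
Let $P(t,\zeta)=\sum_{|\alpha|=2m}a_{\alpha0}(t)\zeta^\alpha$ and
\[
\Gamma=\{\zeta:\ |\zeta-i\eta_ne_n|+\tau\le3\eta_n/M\}.
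\]
Since $P(t,i\eta_ne_n)=(-1)^m\eta_n^{2m}a_{2me_n,0}(t)$, we can fix $M=M(\varrho,m,n)\ge3$ so that on $\Gamma$
\begin{equation}\label{sign}
(-1)^m\re\langle P(t,\zeta)\mathbf e,\mathbf e\rangle\ge\tfrac\varrho2\eta_n^{2m}|\mathbf e|^2,\qquad\mu\le\tfrac\varrho8\eta_n^{2m}.
\end{equation}
Also $\tau\le\eta_n\le|\zeta|\le2\eta_n$ on $\Gamma$. Let $\Psi_\Lambda$, $O_\Lambda$, $L$ and $\nu\in(2,3)$ be given by Lemma \ref{Lweight} for this $M$. Fix $\kappa$ with $\nu/(\nu-1)<\kappa<2$, and put
\[
\psi(\zeta,t)=|\eta'|+\max\{-\eta_n,0\}+\Psi_{\Lambda(t)}(\zeta)+\mu|t|.
\]
This function is Lipschitz in $\zeta$ with constant $L+2$. By hypothesis (3) and Lemma \ref{Lweight}(i),
\begin{equation}\label{apriori}
|\hat g|\le e^\psi\ \text{ everywhere},\qquad|\hat v(\zeta,t)|\le e^{\psi(\zeta,t)}\ \text{ if }\zeta\notin O_{\Lambda(t)}.
\end{equation}

We claim that $S=\sup_{\C^n\times J}|\hat v|e^{-\psi}\le1$. Suppose that $S>1$. By \eqref{apriori} and Lemma \ref{Lweight}(ii), the supremum is attained on a nonempty compact set. Its points have $\zeta\in O_{\Lambda(t)}$ and $t$ interior to $J$. Choose one of them, $(\zeta^*,t^*)$, with $\eta_n$ as large as possible, and consider the alternatives in Lemma \ref{Lweight}(iv).

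In alternative (A), $\log|\hat v|-\psi$ is subharmonic in $\zeta_n$ near $\zeta_n^*$ and has a maximum there. It is then locally constant, which contradicts the maximality of $\eta_n^*$.

In alternatives (B) and (C), $\zeta^*\in\Gamma$. For $t$ near $t^*$ we have
\begin{equation}\label{psit}
|\p_t\psi(\zeta^*,t)|\le\mu+L\e_0(2\eta_n^*)^{2m}.
\end{equation}
Indeed, in (B) we have $\Lambda(t)\le2\eta_n^*$, and in (C) the term $\Psi_{\Lambda(t)}(\zeta^*)$ vanishes. By continuity, $Se^{\psi(\zeta^*,t)}\le2|\hat v(\zeta^*,t)|$ for $t$ near $t^*$. So, for $z\in\C^n$ and $|\alpha|\le2m$,
\[
|(\zeta^*+z)^\alpha\hat v(\zeta^*+z,t)|\le2|\zeta^*|^{2m}|\hat v(\zeta^*,t)|\,e^{L_1|z|},\qquad L_1=L+2+2m.
\]
Cauchy's inequality on the polydisc of radii $\gamma_i/L_1$ gives
\begin{equation}\label{cauchy}
|\p_\zeta^\gamma(\zeta^\alpha\hat v)(\zeta^*,t)|\le2(eL_1)^{|\gamma|}|\zeta^*|^{2m}|\hat v(\zeta^*,t)|.
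\end{equation}
The transformed equation is
\[
\p_t\hat v+(-1)^m\sum_{\alpha,\gamma}a_{\alpha\gamma}(t)(i\p_\zeta)^\gamma\big((i\zeta)^\alpha\hat v\big)=\hat g .
\]
We estimate the terms with $\gamma\ne0$ by \eqref{cauchy} and hypothesis (2), taking $eL_1\e_0\le1/2$. The terms with $\gamma=0$, $|\alpha|<2m$ are of lower order, and $|\hat g|\le2|\hat v|$ at $(\zeta^*,t)$. Thus
\[
|\p_t\hat v+P\hat v|\le N(\e_0+\tau^{-1})(\eta_n^*)^{2m}|\hat v|\quad\text{at }(\zeta^*,t),
\]
where $N$ does not depend on $\e_0$ or $\tau$. With \eqref{sign} and \eqref{psit}, this gives
\[
(-1)^{m+1}\p_t\big(\log|\hat v|-\psi\big)(\zeta^*,t)\ge\tfrac\varrho4(\eta_n^*)^{2m}>0
\]
for a.e.\ $t$ near $t^*$, provided that $\e_0$ is small and $\tau_0$ is large. A strictly monotone function has no interior maximum, so the claim is proved.

Now take $t=0$ and $\zeta=\xi+i\tau e_n$. By Lemma \ref{Lweight}(iii),
\[
\log|\hat v(\zeta,0)|\le L\tau^{\nu-\kappa(\nu-1)}\Big(2+\frac{|\xi|}\tau\Big)^{\nu-1}\le1+\frac{|\xi|^2}{2\tau^2}
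\]
for large $\tau$, because $\nu<\kappa(\nu-1)$ and $\nu-1<2$. Let $H=e^{\Delta/\tau^2}$, whose symbol is $e^{-\zeta\cdot\zeta/\tau^2}$. Fourier inversion along $\R^n+i\tau e_n$ gives
\[
|H^lv(x,0)|\le Ne^l\tau^ne^{-\tau x_n},\qquad l\ge1.
\]
The operator $1-(1-H)^j$ is a linear combination of $H,\dots,H^j$, and $\|(1-H)f\|_{L^\infty}\le\tau^{-2}\|\Delta f\|_{L^\infty}$. This proves \eqref{key}.
\end{proof}

For the rest of the section the hypotheses of Theorem \ref{T3} are in force, and constants may also depend on $\Omega$, $T$ and $\cD$. We write $\|\cdot\|$ for the $L^2(\Omega)$ norm and $\Omega_\delta=\{x\in\Omega:\dist(x,\p\Omega)\ge\delta\}$.

By \eqref{space}, $\cL$ can be put in divergence form, and G\aa rding's inequality holds on $H^m_0(\Omega)$. After replacing $u$ by $e^{-Nt}u$ we may assume that
\begin{equation}\label{energy}
\|u(t)\|_{H^m}^2\le-N\tfrac d{dt}\|u(t)\|^2\quad\text{for a.e. }t.
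\end{equation}
Poincar\'e's inequality in boundary strips gives
\begin{equation}\label{layer}
\|f\|_{L^2(\Omega\setminus\Omega_\delta)}\le N\delta^m\|f\|_{H^m},\qquad f\in H_0^m(\Omega).
\end{equation}
If $K_1\subset\operatorname{int}K_2$ are compact subsets of $\Omega$, $\theta\ge1$ and $t'\le t$, then
\begin{equation}\label{davies}
\|u(t)\|_{L^2(K_1)}\le e^{N\theta^{2m}(t-t')}\big(\|u(t')\|_{L^2(K_2)}+e^{-\theta}\|u(t')\|\big),
\end{equation}
where $N$ also depends on $K_1,K_2$. This is Davies' argument \cite{D}. Take $\phi\in C_0^\infty(\operatorname{int}K_2)$ with $0\le\phi\le1$ and $\phi=1$ on $K_1$. G\aa rding's inequality, Leibniz's rule and interpolation give $\frac d{dt}\|e^{\theta\phi}u\|^2\le N\theta^{2m}\|e^{\theta\phi}u\|^2$, and \eqref{davies} follows by integration.

Passing to a subset, we may assume that $\cD$ lies over a ball whose double is compactly contained in $\Omega$. Let
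\[
\cD_t=\{x:(x,t)\in\cD\},\qquad E=\{t\in(0,T):|\cD_t|\ge|\cD|/2T\}.
\]
By Fubini's theorem, $|E|>0$.

\begin{lemma}\label{Linterval}
There are $\beta,\e_1\in(0,1)$ and $N_1$ such that, if $I=[t_1,t_2]\subset(0,T)$, $|I\setminus E|\le\e_1|I|$ and $\lambda\ge N_1|I|^{-2}$, then
\begin{equation}\label{interval}
\|u(t_2)\|\le e^{-\lambda|I|}\|u(t_1)\|+e^{\lambda^\beta}\mathcal O,\qquad\mathcal O=\int_I\|u(t)\|_{L^1(\cD_t)}\,dt.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: coordinates.} The domain has interior tangent balls of a fixed radius $2r_0\le1$. Hence, for small $\delta$, each $x_1\in\Omega_\delta$ lies in a ball $B\subset\Omega$ of radius $r_0$ with $\dist(x_1,\p B)=\delta$. After a rigid motion, $B=B_{r_0}(r_0e_n)$ and $x_1=\delta e_n$. For $\delta<r\le r_0/8$ set
\[
\Phi(y)=\Big(ry',\ \frac\delta2+ry_n+\frac{r^2|y'|^2}{r_0}\Big).
\]
If $|y|\le1$ and $y_n\ge-\delta/4r$, then $x=\Phi(y)$ satisfies
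\[
\frac\delta4+ry_n^++\frac{|x'|^2}{r_0}\le x_n\le\frac{r_0}2,\qquad r_0-|x-r_0e_n|\ge x_n-\frac{|x|^2}{2r_0}\ge\frac{x_n}4.
\]
Therefore
\begin{equation}\label{geom}
\Phi(y)\in\Omega_{\delta/16},\quad\text{and }\Phi(y)\in K:=\Omega_{r^2/16r_0}\text{ if also }y_n\ge0,\ |y|\ge\tfrac12.
\end{equation}

Write the equation in the variable $y$, with time divided by $r^{2m}$. Expand the coefficients of $\cL$ in Taylor series at $\Phi(0)$. The coefficient of $\p_y^\alpha$ then has the form $r^{2m-|\alpha|}\tilde a_\alpha(ry,t)$, where the $\tilde a_\alpha(\cdot,t)$ are holomorphic and uniformly bounded in a fixed polydisc. The leading coefficients at $y=0$ are those of $\cL$ at $\Phi(0)$. So \eqref{parabolic} holds at $y=0$ with a constant independent of $r$. Let $\kappa,\e_0,\tau_0$ be the corresponding constants of Lemma \ref{Lkey}. Fix $r$, independently of $\delta$ and $x_1$, so small that hypothesis (2) of that lemma holds.

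Fix also compact sets $K_1,K_2\subset\Omega$ with $K\subset\operatorname{int}K_1$ and $K_1\subset\operatorname{int}K_2$. Finally, choose $\e>0$ and $\beta$ with
\[
\frac{\kappa(1+\e)}{2m}<\beta<1.
\]
This is possible because $\kappa<2$.

\emph{Step 2: choice of a time.} Suppose that \eqref{interval} fails. Then $u(t)\ne0$ on $I$. The function $f=-\frac d{dt}\log\|u(t)\|$ is nonnegative, with $\int_If\le\lambda|I|$. Also $\mathcal O<e^{-\lambda^\beta}\|u(t_2)\|$. Let
\[
E'=\{t\in E\cap I:\ \|u(t)\|_{L^1(\cD_t)}\le\mathcal O/(\e_1|I|)\},
\]
so that $|I\setminus E'|\le2\e_1|I|$.

The uncentered maximal operator $\mathcal M$ on the line is of weak type $(1,1)$ with constant $2$. Hence there is $t_0$ in the middle half of $I$ at which \eqref{energy} holds and
\[
f(t_0)\le\mathcal M(f\chi_I)(t_0)\le\mu:=32\lambda,\qquad\mathcal M\chi_{I\setminus E'}(t_0)\le64\e_1.
\]
Normalize $\|u(t_0)\|=1$ and put $\e_2=256\e_1\le1$. Then
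\begin{equation}\label{good}
\|u(t)\|\le W(t):=e^{\mu|t-t_0|}\ \text{ on }I,\qquad\|u(t_0)\|_{H^m}^2\le N\lambda.
\end{equation}
Moreover, every interval $[t-\e_2|t-t_0|,t]\subset I$ with $t\ne t_0$ meets $E'$. Otherwise $\mathcal M\chi_{I\setminus E'}(t_0)$ would be at least $\e_2/2$.

Let $\delta=c\lambda^{-1/2m}$. By \eqref{layer} and \eqref{good}, we can fix $c>0$ so small that $\mu\le\delta^{-2m}$ and $\|u(t_0)\|_{L^2(\Omega\setminus\Omega_\delta)}\le1/2$. We will prove that
\begin{equation}\label{goal}
|u(x_1,t_0)|\le N\delta\quad\text{for all }x_1\in\Omega_\delta.
\end{equation}
For $N_1$ large this contradicts $\|u(t_0)\|=1$. Set
\[
\tau=\delta^{-1-\e},\qquad\Lambda(t)=\big(\tau^{-\kappa/\sigma}+\e_0|t-t_0|\big)^{-\sigma},\qquad J=\Big\{|t-t_0|\le\frac{\tau^{1-2m}}{\e_0}\Big\}.
\]
Then $\tau^\kappa=o(\lambda^\beta)$ as $\lambda\to\infty$, and on $J$
\begin{equation}\label{Lam}
\tau/2\le\Lambda\le\tau^\kappa,\qquad\Lambda^{2m-1}|t-t_0|\le1/\e_0,\qquad|\Lambda'|\le\e_0\Lambda^{2m}.
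\end{equation}
Also $\Lambda(t_0)=\tau^\kappa$, and $\Lambda\le\tau$ at the endpoints of $J$. All the times used below are within $N\lambda^{-1/2}$ of $t_0$, so they lie in $I$ if $N_1$ is large.

\emph{Step 3: interior bounds.} Apply Theorem \ref{T1}(a) with $R=\delta/16$ and a time window of length $\delta^{2m}$. By \eqref{good},
\begin{equation}\label{poly}
|\p_x^\gamma u(x,t)|\le N_\gamma\delta^{-|\gamma|-\frac n2}W(t)\quad\text{in }\Omega_{\delta/16}\times J.
\end{equation}
Next let $t'\in E'$ with $|t'-t_0|\le2\tau^{1-2m}/\e_0$. Apply Theorem \ref{T1}(a) with a fixed radius and a window of length $\tau^{1-2m}$, on which $W\le e^{N\tau}$. By \eqref{compare}, on any fixed compact subset of $\Omega$,
\[
|\p_x^\gamma u(x,t')|\le e^{N\tau}N^{|\gamma|}|\gamma|!.
\]
We apply Lemma \ref{Lprop} to the real and imaginary parts of the components of $u(t')$, first with $\omega=\cD_{t'}$ and then along finite chains of balls. For some $\vartheta\in(0,1)$ and large $N_1$, this gives
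\[
\|u(t')\|_{L^2(K_2)}\le e^{N\tau}\big(\e_1^{-1}\lambda e^{-\lambda^\beta}\big)^\vartheta\le e^{-3\tau^\kappa}.
\]

Given $t\in J\setminus\{t_0\}$, choose $t'\in E'$ with $0\le t-t'\le\e_2|t-t_0|$, and use \eqref{davies} with $\theta=3\Lambda(t)$. By \eqref{Lam}, $\mu\le\theta^{2m}$ and $\theta^{2m}(t-t')\le3^{2m}\e_2\Lambda(t)/\e_0$. So, once $\e_1$ is fixed small enough,
\[
\|u(t)\|_{L^2(K_1)}\le2e^{(N+1)\theta^{2m}(t-t')-3\Lambda(t)}W(t)\le2e^{-2\Lambda(t)}W(t).
\]
Interpolating with the $H^{4m}$ bound supplied by \eqref{poly}, we obtain
\begin{equation}\label{small}
\sum_{|\gamma|\le2m}\|\p_x^\gamma u(t)\|_{L^2(K)}\le N\delta^{-2m-n}e^{-\Lambda(t)}W(t),\qquad t\in J.
\end{equation}

\emph{Step 4: conclusion.} Let $\chi_0\in C_0^\infty(B_1)$ equal $1$ on $B_{1/2}$. Let $\chi_1\in C^\infty(\R)$ vanish on $(-\infty,-1]$ and equal $1$ on $[0,\infty)$. In the coordinates of Step 1, put
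\[
v(y,t'')=\chi_0(y)\,\chi_1(4ry_n/\delta)\,u(\Phi(y),t),\qquad t=t_0+r^{2m}t''.
\]
The source $g$ in the equation for $v$ is a commutator with the cutoff. In $\{y_n>0\}$ it is supported where $|y|\ge1/2$. By \eqref{geom}, \eqref{poly} and \eqref{small},
\[
\|v\|_{L^1}+\|g\|_{L^1(y_n\le0)}+e^{\Lambda(t)}\|g\|_{L^1(y_n>0)}\le N\delta^{-2m-n}W(t),
\]
and $\|\Delta^jv(0)\|_{L^\infty}\le N_j\delta^{-2j-n/2}$. The change of time multiplies $\mu$ and $\Lambda'$ by $r^{2m}\le1$. Thus Lemma \ref{Lkey} applies to $\delta^{2m+n}v/N$. At $y=(\delta/2r)e_n=\Phi^{-1}(x_1)$ it gives
\[
|u(x_1,t_0)|\le N_j\big(\delta^{-2m-n}\tau^ne^{-\tau\delta/2r}+(\tau\delta)^{-2j}\delta^{-n/2}\big).
\]
Since $\tau\delta=\delta^{-\e}$, taking $2j\e\ge1+n/2$ proves \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $l\in(0,T)$ be a density point of $E$. Fix $Q>\max\{2,1/(1-\beta)\}$ and put
\[
l_j=l+2^{-j},\qquad I_j=[l_{j+1},l_j],\qquad\lambda_j=2^{Qj}.
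\]
There is $j_0$, independent of $u$, such that for $j\ge j_0$ the pair $(I_j,\lambda_j)$ satisfies the hypotheses of Lemma \ref{Linterval} and $\lambda_j|I_j|\ge\lambda_{j+1}^\beta$. Hence
\[
e^{-\lambda_j^\beta}\|u(l_j)\|-e^{-\lambda_{j+1}^\beta}\|u(l_{j+1})\|\le\int_{I_j}\|u(t)\|_{L^1(\cD_t)}\,dt.
\]
Summing over $j\ge j_0$ and using $\|u(T)\|\le\|u(l_{j_0})\|$ gives \eqref{obs}.

With time reversed and a smaller $\varrho$, the adjoint of $\cL$ satisfies the same hypotheses. So the solutions of the adjoint problem obey $\|\varphi(0)\|\le N\|\varphi\|_{L^1(\cD)}$. By the Hahn--Banach theorem, the functional $\varphi|_\cD\mapsto-\langle\varphi(0),u_0\rangle$ is represented by some $f$ with $\|f\|_{L^\infty(\cD)}\le N\|u_0\|$. This $f$ is a null control.

A null control $f$ of least norm exists by weak-$*$ compactness. Suppose that $|f|\le\|f\|_{L^\infty}-\e'$ on a set $\cD'\subset\cD$ of positive measure, with $\e'>0$. Take a bounded null control $f'$ for $u_0$ supported in $\cD'$. For small $\vartheta>0$, the null control $(1-\vartheta)f+\vartheta f'$ has smaller norm than $f$, which is impossible. So $|f|$ is constant a.e.\ in $\cD$. Applying this to the mean of two minimal controls shows that they coincide.
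\end{proof}

\section{Historical remarks and comments}\label{S4}

Induction over nested domains, followed by recovery of the normal derivatives from the equation, goes back to Morrey and Nirenberg \cite{MN}. For its parabolic form see Friedman \cite{F}. Qualitative regularity in anisotropic Gevrey classes is classical \cite{Ta,LM}, and we claim no novelty for that aspect of Theorem \ref{T1}. In the interior, Eidelman \cite{Ei} obtained holomorphic extensions of the fundamental solution for coefficients continuous in time.

The closest work is \cite{EMZ2}, whose order of induction (time, tangential, normal) we have kept. Its Remark 1 contains versions of parts (a) and (b) of Theorem \ref{T1} with the factor $e^{1/\rho t^\sigma}$, the second under local analyticity in time. The proof there uses the weights $t^pe^{-\theta t^{-\sigma}}$ on the whole time interval. Here the choice of the step $h$ takes their place and removes the loss. The counterexample in \cite{EMZ2} concerns analyticity in time, whereas Theorem \ref{T2} concerns analyticity in space.

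Observability from measurable sets was proved for the heat equation in \cite{AEWZ}. It was extended to higher order evolutions with analytic coefficients and analytic boundary in \cite{EMZ1,EMZ2}. For second order equations, \cite[Theorem 3]{EMZ2} allows $C^{1,1}$ domains by means of the Carleman estimates of \cite{FI}, and its variants still require leading coefficients that are Lipschitz in time. Burq and Moyano \cite{BM} treated time-independent Lipschitz metrics, and Wang and Zhang \cite{WZ} recently treated $\p_t-\Delta+c(x,t)$ with $c$ real and bounded. These last two results need no analyticity and are not contained in Theorem \ref{T3}. They do not cover rough time dependence in the principal part, nor higher order operators.

Lower order coefficients that are analytic in space and rough in time appear in \cite{LW,LiW}, for stochastic heat equations on the torus. There the difficulty at the boundary is absent. On smooth non-analytic domains, fourth order equations are controlled from open sets in \cite{LRR,ZR}. We know of no earlier proof of Theorem \ref{T3} even for $\p_t+(-\Delta)^m$, $m\ge3$, on such a domain.

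Several devices in Section \ref{S3} are borrowed. The map $\Phi$ is Holmgren's transformation. The use of exponentially weighted holomorphic functions is in the spirit of Sj\"ostrand \cite{Sj}, and the weight below comes from the Phragm\'en--Lindel\"of principle in an angle smaller than $\pi/2$. The final summation is the telescoping method of \cite{Mi,AEWZ}, and a related criterion with a non-optimal exponent appears in \cite{WZ}.

We do not know whether Theorem \ref{T3} holds on Lipschitz domains. For $\cD=\omega\times(0,T)$, our proof does not give the cost $e^{N/T^\sigma}$ recorded in \cite[Remark 2]{EMZ2} for analytic data.

\section{Appendix}\label{S5}

The first two lemmas use the notation of Section \ref{S2}.

\begin{lemma}\label{Llocal}
Let $0\le j\le k$ and $\p_tw+\cL w=F$ in $Q_j$, with zero Dirichlet data on $\{x_n=0\}$ in the case of a half-ball. Then
\[
[w]_{j+1}\le N\big(\|w\|_j+h^{2m}\|F\|_j\big).
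\]
\end{lemma}

\begin{proof}
Dilate space by $1/h$ and time by $1/h^{2m}$. The new coefficients satisfy \eqref{parabolic} and are uniformly Lipschitz in $x$. On concentric cylinders or half-cylinders of unit size with the same top, the inequality is the standard local $W^{2m,1}_2$ estimate. It is the localized form of \cite[Theorems 2 and 4]{DK}, which allow systems and measurable dependence on time; see \cite[Section 5]{EMZ2} for the localization. Cover the dilate of $Q_{j+1}$ by such cylinders, whose enlargements have bounded overlap and lie in the dilate of $Q_j$, and add the squares of the estimates.
\end{proof}

\begin{lemma}\label{Lleib}
Let $P,|\beta|\le k$, and suppose that $|\p_t^q\p_x^\gamma a|\le\varrho^{-1-|\gamma|-q}|\gamma|!\,q!^s$ for $q\le P$ and $\gamma\le\beta$. Under \eqref{param},
\[
\sum_{q\le P,\ \gamma\le\beta}\binom Pq\binom\beta\gamma\,\ell^qh^{|\gamma|}\,\|\p_t^q\p_x^\gamma a\|_{L^\infty}\le\frac4\varrho.
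\]
\end{lemma}

\begin{proof}
We have $\binom Pq\,q!^s\le k^{sq}$ and $\sum_{|\gamma|=j}\binom\beta\gamma j!=\binom{|\beta|}j\,j!\le k^j$. So the sum is at most $\varrho^{-1}\sum_{q,j\ge0}(k^s\ell/\varrho)^q(kh/\varrho)^j\le4/\varrho$.
\end{proof}

The last lemma constructs the weight for Lemma \ref{Lkey}.

\begin{lemma}\label{Lweight}
Let $M\ge3$, $\tau\ge1$ and $\Gamma=\{|\zeta-i\eta_ne_n|+\tau\le3\eta_n/M\}$. There are $\nu\in(2,3)$ and $L$, depending only on $M$, and functions $\Psi_\Lambda$ on $\C^n$, $\Lambda>0$, with the following properties, where $O_\Lambda=\{\Psi_\Lambda<\eta_n\}$.

\textup{(i)} $(\eta_n-\Lambda)^+\le\Psi_\Lambda\le\eta_n^+$, and $\Psi_\Lambda(\zeta)$ is $L$-Lipschitz in $(\zeta,\Lambda)$.

\textup{(ii)} $O_\Lambda\subset\{|\zeta|\le6\Lambda\}$, and $O_\Lambda$ is empty when $\Lambda\le\tau$.

\textup{(iii)} $\Psi_\Lambda\le L\eta_n\big((|\zeta|+\tau)/\Lambda\big)^{\nu-1}$ when $0\le\eta_n\le\Lambda$.

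\textup{(iv)} At each $\zeta\in O_\Lambda$ one of the following holds:
\begin{itemize}
\item[(A)] for this $\zeta'$, the function $\Psi_\Lambda(\zeta',\cdot)$ is harmonic near $\zeta_n$;
\item[(B)] $\zeta\in\Gamma$ and $\eta_n\ge\Lambda$;
\item[(C)] $\zeta\in\Gamma$ and $\Psi_{\tilde\Lambda}(\zeta)=0$ for all $\tilde\Lambda$ near $\Lambda$.
\end{itemize}
\end{lemma}

\begin{proof}
Constants $N$ depend only on $M$. Put $A=M(|\zeta'|+\tau)$. For $\eta_n>0$ write $\zeta_n=A\sinh z$, with $z=r+i\theta$ and $0<\theta\le\pi/2$, and let $\rho=A\cosh r$. The map $z\mapsto\zeta_n$ is conformal for $0<\theta<\pi/2$, and
\begin{equation}\label{ell}
\eta_n=\rho\sin\theta,\qquad|\xi_n|\le\rho\cos\theta,\qquad\max\{A,|\zeta_n|\}\le\rho\le A+|\zeta_n|.
\end{equation}
Define $\theta_1\in(\pi/4,\pi/2)$ by $\cot\theta_1=1/M$. If $\theta\ge\theta_1$, then $|\xi_n|\le\eta_n/M$ and $|\zeta'|+\tau\le\sqrt2\,\eta_n/M$, so that $\zeta\in\Gamma$.

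Fix $\theta_0\in(\theta_1,\pi/2)$ and let $\nu=\pi/\theta_0$. Since $\theta_1>\pi/3$, we have $2<\nu<3$. Set
\[
F=C_0\im\big(A^\nu\sinh\nu z\big)=C_0A^\nu\cosh(\nu r)\sin(\nu\theta)\quad\text{if }0<\theta<\theta_0,
\]
and $F=0$ elsewhere in $\C^n$. The function $F$ is continuous and nonnegative, and it is harmonic in $\zeta_n$ where $0<\theta<\theta_0$. We have $\cosh^\nu r\le\cosh\nu r\le2^\nu\cosh^\nu r$ and $\nu\theta_1<\pi$. So we can choose $C_0=C_0(M)$ such that
\begin{equation}\label{Fsize}
F\le N\rho^{\nu-1}\eta_n\ \text{ for }\eta_n>0,\qquad F\ge\rho^{\nu-1}\eta_n\ \text{ for }0<\theta\le\theta_1.
\end{equation}
The derivatives of $A^\nu\sinh\nu z$ with respect to $\zeta_n$ and $A$ are
\[
\nu A^{\nu-1}\frac{\cosh\nu z}{\cosh z}\qquad\text{and}\qquad\nu A^{\nu-1}\frac{\sinh((\nu-1)z)}{\cosh z}.
\]
For $\theta<\theta_0$ we have $|\cosh z|\ge\cos\theta_0\cosh r$. Hence $F$ is locally Lipschitz, with $|\nabla F|\le N\rho^{\nu-1}$. Define
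\[
\Psi_\Lambda=\min\big\{\eta_n^+,\ \Lambda^{1-\nu}F+2(\eta_n-\Lambda)^+\big\}.
\]

Let $\zeta\in O_\Lambda$. Then $0<\eta_n<2\Lambda$. If $\theta\le\theta_1$, then \eqref{Fsize} forces $\rho<\Lambda$. If $\theta>\theta_1$, then $\rho\le\sqrt2\,\eta_n<3\Lambda$. So $\rho<3\Lambda$ in both cases. Since $3\tau\le A\le\rho$ and $|\zeta|\le2\rho$, this proves (ii).

The same bound on $\rho$ shows that the derivatives of $\Psi_\Lambda$ in $\zeta$ and $\Lambda$ are bounded by $N$ in $O_\Lambda$. Elsewhere $\Psi_\Lambda=\eta_n^+$. This gives the Lipschitz bound in (i), and the two inequalities in (i) are clear from the definition. Property (iii) follows from \eqref{ell} and \eqref{Fsize}.

For (iv), let $\zeta\in O_\Lambda$. If $\eta_n\ge\Lambda$, then $\rho\ge\Lambda$, so $\theta>\theta_1$ and (B) holds. If $\eta_n<\Lambda$, then $\Psi=\Lambda^{1-\nu}F$ near $(\zeta,\Lambda)$. This gives (A) when $\theta<\theta_0$ and (C) when $\theta\ge\theta_0$.
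\end{proof}

\end{document}
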